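# Bare Mean-Field Theory Predicts the Tunneling Escape of a Bose-Einstein Condensate to Within a Bounded Number of Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-exponential escape of a Bose-Einstein condensate from a quasibound state has been modeled with fitted semiclassical rates, and many-body simulations have suggested that the mean-field interaction must be renormalized. We derive the escape law from the $N$-body Schrödinger equation for a repulsive Bose-Hubbard trap of any shape and dimension, joined by weak links to a smooth, noninteracting continuum. For any fixed number of lifetimes, the exact mean number of trapped atoms differs from the bare mean-field prediction by at most a constant, independent of both $N$ and the tunneling rate. The mean-field curve in turn obeys a rate equation with no fit parameters and a controlled error. For a single interacting level we find the order-one correction in closed form. It shows that the order of the bound is optimal, and that a renormalized interaction generically cannot absorb the correction.

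## I. INTRODUCTION

Gamow's theory of $\alpha$-decay gave a quasibound particle a constant escape rate, and hence an exponential survival law [1]. A Bose-Einstein condensate (BEC) behaves differently, because each departing atom lowers the chemical potential of those left behind. The resulting non-exponential macroscopic quantum tunneling (MQT) has been observed with $^{87}$Rb [2,3].

Mean-field treatments of MQT usually assume that the condensate follows an instantaneous resonance. Its width is computed by the Jeffreys-Wentzel-Kramers-Brillouin (JWKB) method or by complex scaling, and is inserted into a rate equation [4–6]. Zhao *et al.* [3] described their measurements in this way, using a triangular barrier with two fit parameters.

Many-body simulations call the mean-field picture into question, since the gas fragments as it escapes and the escape time shifts [7,8]. In Ref. [3], a Bose-Hubbard escape curve was matched by mean-field theory only after the interaction was lowered by about 25%. The authors proposed that accurate atom counting could distinguish bare from renormalized mean-field dynamics.

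The rigorous results known to us do not decide this question. General mean-field theorems bound the error in the one-body density matrix by $Ce^{Ct}/N$ [9]. At the escape time, this allows an error in atom number that is exponentially large in the lifetime. Bounds uniform in time rely on dispersion of the whole condensate [10]. A recent norm bound growing only linearly in time concerns a stationary, homogeneous condensate, and reaches times $t\ll\sqrt N$ [11]. Nonlinear adiabatic theorems treat bound states of the mean-field equation in an externally driven trap [12].

In this Article, we prove that bare mean-field theory gives the trapped atom number to within $O(1)$ atoms on the escape time scale. No relation between $N$ and the lifetime is required, and the mean-field interaction need not be small. The proof does not need the gas as a whole to remain condensed. We also derive the rate equation, with an error bound, in place of assuming it.

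Section II defines the model. Section III states the results and presents a case study. Section IV derives the rate equation, and Section V proves the many-body bound. Section VI turns to renormalized mean-field theory and derives the case study. We conclude in Section VII.

## II. THE WEAK-LINK REGIME OF MACROSCOPIC QUANTUM TUNNELING

### A. Trap and Continuum

We set $\hbar=1$ and use a transfer Hamiltonian [13] for $N$ atoms,

$$
\hat H=\hat H_S+\hat H_c+\varepsilon\sum_{j=1}^M(\hat b_j^\dagger\hat c_j+\hat c_j^\dagger\hat b_j), \tag{1}
$$

$$
\hat H_S=\sum_{j,l}h_{jl}\hat b_j^\dagger\hat b_l+\frac{g}{2N}\sum_j\hat b_j^\dagger\hat b_j^\dagger\hat b_j\hat b_j. \tag{2}
$$

The $M$ sites form a connected graph, which may include barrier sites. The real symmetric matrix $h$ has nonpositive off-diagonal entries and an arbitrary potential on its diagonal. The parameter $g=NU>0$ is fixed and arbitrary. The trapped atom number is $\hat n=\sum_j\hat b_j^\dagger\hat b_j$.

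Escaped atoms do not interact: $\hat H_c$ is the second quantization of a self-adjoint one-body Hamiltonian $h_c$. The operator $\hat c_j$ annihilates an atom in a square-integrable orbital $f_j$ of the continuum, with $f_j=0$ unless site $j$ is an exit. Our only assumption on the continuum concerns its memory kernel,

$$
K_{jl}(s)=\langle f_j,e^{-ih_cs}f_l\rangle,\qquad \int_0^\infty(1+s)^2\|K(s)\|\,ds<\infty. \tag{3}
$$

Atoms falling under a uniform force $\mathbf F\neq0$, as in the experiment [2,3], satisfy Eq. (3) in any dimension when the $f_j$ are Schwartz functions. Up to a phase, their propagator translates momentum by $\mathbf Fs$. Hence $|K_{jl}(s)|\le\int|\tilde f_j(\mathbf p+\mathbf Fs)\tilde f_l(\mathbf p)|\,d\mathbf p$, which decays faster than any power.

We define

$$
\tilde K(E)=\int_0^\infty K(s)e^{iEs}ds,\qquad \gamma(E)=\tilde K(E)+\tilde K(E)^\dagger. \tag{4}
$$

The matrix $\gamma_{jl}(E)=2\pi\langle f_j,\delta(E-h_c)f_l\rangle$ is nonnegative. By Eq. (3), $\tilde K$ is bounded and $C^2$, and the tail $\kappa(t)=\int_t^\infty\|K(s)\|ds$ is integrable.

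### B. Interactions and the Trapped Ground State

Let $\phi_x$ minimize $E(\psi)=\psi^\dagger h\psi+\frac g2\sum_j|\psi_j|^4$ at trapped fraction $|\psi|^2=x\in(0,1]$. It can be chosen nonnegative, and it satisfies $L_-\phi_x=0$, where

$$
L_-=h+g\phi_x^2-\mu(x),\qquad L_+=L_-+2g\phi_x^2. \tag{5}
$$

Here $\mu(x)$ is the chemical potential, and densities such as $\phi_x^2$ act as diagonal matrices. By the Perron-Frobenius theorem, $\phi_x$ is strictly positive and zero is the simple lowest eigenvalue of $L_-$. Thus $L_+>0$.

For any $\psi$ with $|\psi|^2=x$, expansion gives

$$
E(\psi)-E(\phi_x)=\psi^\dagger L_-\psi+\frac g2\sum_j\left(|\psi_j|^2-\phi_{x,j}^2\right)^2. \tag{6}
$$

The minimum is therefore unique and nondegenerate up to a phase. The implicit function theorem makes $\phi_x$ and $\mu$ smooth in $x$ and $g$, with $\mu'(x)=(2\phi_x^TL_+^{-1}\phi_x)^{-1}>0$.

### C. Equations of Motion with Memory

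The initial state $\Psi_0$ has $N$ atoms in the trap and an empty continuum. In the Heisenberg picture, put

$$
\hat a_j=\hat b_j/\sqrt N,\qquad \hat\rho_j=\hat a_j^\dagger\hat a_j,\qquad u_j(t)=\hat a_j(t)\Psi_0.
$$

Each $u_j$ is a vector in the $(N-1)$-atom Hilbert space. On sectors with at most $N$ atoms, $\|\hat a_j\|\le1$, and trap operators have bounded commutators with $\hat H$. All the derivatives below therefore exist.

We eliminate the continuum as in input-output and atom-laser theory [14]. The freely evolving part of $\hat c_j(t)$ annihilates $\Psi_0$, so $\hat c_j(t)\Psi_0=-i\varepsilon\sqrt N(K*u)_j$, where $(K*u)(t)=\int_0^tK(s)u(t-s)ds$. The exact many-body equation is then

$$
i\dot u_j=(hu)_j+g\hat\rho_j(t)u_j-i\varepsilon^2(K*u)_j. \tag{7}
$$

The same elimination in the bare nonlinear Schrödinger equation gives

$$
i\dot\psi=h_\psi\psi-i\varepsilon^2k,\qquad h_\psi=h+g\,\mathrm{diag}(|\psi_j|^2),\qquad k=K*\psi, \tag{8}
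$$

with $\psi(0)=\phi_1$. We write $x(t)=|\psi(t)|^2$. Conservation of the total norm in trap and continuum implies $x\le1$.

We need one more exact relation. For a real function $Q$, let $Q^+(\rho)=N[Q(\rho+1/N)-Q(\rho)]$, so that $N[\hat a_j^\dagger,Q(\hat\rho_j)]=-\hat a_j^\dagger Q^+(\hat\rho_j)$. The part of $\hat H$ that fails to commute with $\hat\rho_j$ is $N\hat a_j^\dagger(\sum_{l\ne j}h_{jl}\hat a_l+\varepsilon\hat c_j/\sqrt N)+\mathrm{h.c.}$ Consequently,

$$
\frac{d}{dt}\langle Q(\hat\rho_j)\rangle=2\,\mathrm{Im}\left\langle Q^+(\hat\rho_j)u_j,\ (hu-i\varepsilon^2K*u)_j\right\rangle. \tag{9}
$$

Inner products are linear in their second argument. Adding a real diagonal matrix to $h$ does not change Eq. (9).

## III. THE ESCAPE LAW

### A. Main Results

On the slow time $\tau=\varepsilon^2t$, let $X(\tau)$ solve

$$
\frac{dX}{d\tau}=-R(X),\qquad X(0)=1,\qquad R(x)=x\Gamma(x)=\phi_x^T\gamma(\mu(x))\phi_x. \tag{10}
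$$

Since $\Gamma$ is bounded, $X$ stays positive. Fix any $T>0$. From here on, $\varepsilon_0$, $C$, and the constants in $O(\cdot)$ depend only on $h$, $g$, $K$, and $T$, locally uniformly in $g$. **They do not depend on $N$ or $\varepsilon$.**

**Theorem 1.** *There is an $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $0\le t\le T/\varepsilon^2$,*

$$
|x(t)-X(\varepsilon^2t)|+\min_\theta|e^{i\theta}\psi(t)-\phi_{x(t)}|\le C\varepsilon^2. \tag{11}
$$

For the many-body problem, we measure the initial excitation energy by

$$
\mathcal E=\langle\hat H_S\rangle_{t=0}-NE(\phi_1)+g/2.
$$

Section V shows that $\mathcal E\ge0$. The product state $\phi_1^{\otimes N}$ has $\mathcal E=\frac g2(1-\sum_j\phi_{1,j}^4)$. Thus $\mathcal E\le g/2$ for this state and for the many-body ground state.

**Theorem 2.** *Let the trap start in $\phi_1^{\otimes N}$ or in any $N$-atom eigenstate of $\hat H_S$. For every $N\ge1$, $0<\varepsilon\le\varepsilon_0$, and $0\le t\le T/\varepsilon^2$,*

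$$
\boxed{\ |\langle\hat n(t)\rangle-Nx(t)|\le C(1+\mathcal E).\ } \tag{12}
$$

*If $N_{\rm dep}(t)$ is the mean number of trapped atoms in orbitals orthogonal to $\psi(t)$, then also*

$$
N_{\rm dep}(t)\le C(1+\mathcal E),\qquad \langle(\hat n(t)-Nx(t))^2\rangle\le CN(1+\mathcal E). \tag{13}
$$

The bounds are affine in $\mathcal E$. They therefore extend to mixtures of eigenstates, including canonical thermal states, with $\mathcal E$ replaced by its mean. Together the two theorems give

$$
\left|\frac{\langle\hat n(t)\rangle}{N}-X(\varepsilon^2t)\right|\le C\left(\varepsilon^2+\frac{1+\mathcal E}{N}\right). \tag{14}
$$

For a single exit at site $e$, the escape rate per atom is

$$
\varepsilon^2\Gamma(x)=\varepsilon^2\gamma_{ee}(\mu(x))\,\frac{\phi_{x,e}^2}{x}.
$$

The factor $\gamma_{ee}$ plays the role of the JWKB transmission probability. The factor $\phi_{x,e}^2/x$ plays the role of the attempt frequency, and includes the deformation of the condensate by interactions. Both are fixed by the Hamiltonian. The curve $X$ is exponential only where their product is constant.

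### B. A Single Interacting Level: Case Study

For $M=1$, we have $\mu(x)=h+gx$ and $\Gamma(x)=\gamma(h+gx)$. The correction bounded in Eq. (12) can then be computed.

**Theorem 3.** *Let $M=1$ and $\Gamma(1)>0$, and take $N\to\infty$ with $N\varepsilon\to0$. Uniformly for $\tau\in[0,T]$, we have $\mathrm{Var}(\hat n)/N\to\sigma^2(\tau)$ and $\langle\hat n\rangle-Nx\to y(\tau)$, where*

$$
\sigma^2=R(X)^2\int_X^1\frac{dx'}{R(x')^2}, \tag{15}
$$

$$
y=\frac12\left[\frac{R'(X)}{R(X)}\sigma^2+\frac{R(X)}{R(1)}-1\right]+R(X)\int_X^1\frac{x'\Gamma'(x')}{R(x')^2}\,dx'. \tag{16}
$$

*If $\Gamma'(1)\Gamma''(1)\ne0$, there is no sequence $g_{\rm eff}\to g$ for which $\sup_{t\le T/\varepsilon^2}|\langle\hat n(t)\rangle-Nx(t;g_{\rm eff})|\to0$ in this limit.*

For constant $\Gamma$, these formulas give $y=0$ and the binomial variance $\sigma^2=X(1-X)$, as they should. In general $y=\Gamma'(1)\tau+o(\tau)$, so the right side of Eq. (12) cannot be replaced by $o(1)$.

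The measured tunneling rates follow the empirical form $\Gamma\propto e^{\beta\mu}$ [2,3], which satisfies the last hypothesis of Theorem 3. As $\beta g\to\infty$ at fixed $X\in(0,1)$, both integrals are dominated by their lower endpoints, and $y\to\frac12(\frac12-1)+1=\frac34$. In this limit, mean-field theory underestimates the trapped population by three quarters of an atom. The sign agrees with the simulations of Ref. [3].

## IV. DERIVATION OF THE MEAN-FIELD RATE EQUATION

In this section we prove Theorem 1. We first make the memory term local in time. We then control the shape of the condensate with a relative energy, a standard stability device [15] that was recently applied to a driven Gross-Pitaevskii ground state by Bachmann and Schraven [12]. A star denotes a running supremum, as in $|\zeta|^*(t)=\sup_{s\le t}|\zeta(s)|$.

Write $\psi_j=\sqrt{\rho_j}e^{-i\theta_j}$, set $\theta=\theta_M$, and introduce shape coordinates

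$$
\zeta=(\rho_j-\phi_{x,j}^2,\ \theta_j-\theta)_{j<M}.
$$

These pairs are canonical at fixed $x$, because $\sum_j\rho_jd\theta_j=x\,d\theta+\sum_{j<M}\rho_j\,d(\theta_j-\theta)$.

By Eq. (6), $F(x,\zeta)=E(\psi)-E(\phi_x)$ has a nondegenerate minimum at $\zeta=0$. Choose $\zeta_0$ so that $F$ is smooth and uniformly convex in $\zeta$ on the region $X(T)/2\le x\le1$, $|\zeta|\le\zeta_0$. We work up to the first exit from this region. There, Eq. (8) gives

$$
\dot x=-2\varepsilon^2\mathrm{Re}\,\psi^\dagger k,\qquad \dot\zeta=\mathcal J\nabla F+\varepsilon^2\xi. \tag{17}
$$

Here $\mathcal J$ is a constant antisymmetric matrix and $\nabla=\nabla_\zeta$. The forcing $\xi$, which includes the drift of $\phi_x$, is real-linear in $e^{i\theta}k$ with coefficients smooth in $(x,\zeta)$. Since $k$ is bounded, $\dot x=O(\varepsilon^2)$.

Fix $t$ and put $\mu=\mu(x(t))$. For $t'\le t$, Eq. (8) bounds the $t'$-derivative of $e^{i\mu t'}\psi(t')$ by $C[|\zeta|^*(t)+\varepsilon^2(1+t-t')]$. Hence

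$$
|\psi(t-s)-e^{i\mu s}\psi(t)|\le C\left[s|\zeta|^*+\varepsilon^2(s+s^2)\right].
$$

Integrating against $K(s)$ and using Eq. (3), we find

$$
e^{i\theta}k=\tilde K(\mu(x))\phi_x+O\left(|\zeta|^*+\varepsilon^2+\kappa(t)\right). \tag{18}
$$

Thus $\xi$ equals a $C^2$ function $\xi_0(x)$, up to an error of the same size.

The forcing displaces the equilibrium to the point $\zeta_e(x)$ defined by $\mathcal J\nabla F(x,\zeta_e)=-\varepsilon^2\xi_0(x)$. By the implicit function theorem, both $\zeta_e$ and $\zeta_e'$ are $O(\varepsilon^2)$. The relative energy

$$
\Phi=F(x,\zeta)-F(x,\zeta_e)-\nabla F(x,\zeta_e)\cdot(\zeta-\zeta_e)
$$

is comparable to $|\zeta-\zeta_e|^2$, and $\partial_x\Phi=O(\Phi+\varepsilon^2\sqrt\Phi)$.

Equation (17) now reads $\dot\zeta=\mathcal J\nabla\Phi+\varepsilon^2(\xi-\xi_0)$. The first term conserves $\Phi$, so

$$
|\dot\Phi|\le C\varepsilon^2\sqrt\Phi\left(\sqrt{\Phi^*}+\varepsilon^2+\kappa(t)\right). \tag{19}
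$$

Initially $\Phi=O(\varepsilon^4)$, and $\kappa$ is integrable. Grönwall's inequality for $\sqrt{\Phi^*}$ therefore gives $|\zeta|\le C\varepsilon^2$ for $t\le T/\varepsilon^2$.

Inserting Eq. (18) into Eq. (17) yields $\dot x=-\varepsilon^2R(x)+O(\varepsilon^4+\varepsilon^2\kappa)$. A second application of Grönwall's inequality gives $|x-X|\le C\varepsilon^2$. For small $\varepsilon_0$ the solution cannot leave the region before $T/\varepsilon^2$, which proves Theorem 1. ∎

For later use, put $L=h_\psi-\mu(x)$. Since $\zeta$, $\dot\zeta$, and $\dot x$ are all $O(\varepsilon^2)$, we have

$$
L\psi,\quad \dot L,\quad L-L_-,\quad e^{i\theta}\psi-\phi_x,\quad \dot\theta-\mu(x)\ =\ O(\varepsilon^2). \tag{20}
$$

In particular, the quadratic form of $L$ is uniformly positive on $\psi^\perp$.

## V. MANY-BODY DYNAMICS

The proof of Theorem 2 has three steps. We first separate off the condensate amplitude, whose phase is allowed to diffuse. We then bound the remaining fluctuations. Finally, we show that their first-order effect on the mean atom number averages out.

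### A. Separating the Condensate Amplitude

As in number-conserving Bogoliubov theory [16], decompose

$$
u_j=\psi_j\chi+w_j,\qquad \chi=\frac1x\sum_j\bar\psi_ju_j,\qquad \sum_j\bar\psi_jw_j=0. \tag{21}
$$

Both $\chi$ and the $w_j$ are $(N-1)$-atom vectors. Norms and inner products without a site index include a sum over sites. Thus $\langle\hat n\rangle/N=x\|\chi\|^2+\|w\|^2$, which implies $\|\chi\|\le C$, and $N_{\rm dep}=N\|w\|^2$.

Define the density fluctuation $\hat d_j=\hat\rho_j-|\psi_j|^2$, write $(\hat du)_j=\hat d_ju_j$, and set

$$
D=\|w\|^2+\sum_j\langle\hat d_j^2\rangle+\frac1N.
$$

We will use two elementary estimates,

$$
\|\hat d_ju_l\|+\|\hat d_j\chi\|\le C\sqrt D,\qquad \langle\chi,\hat d_ju_j\rangle=\psi_j\langle\hat d_j\rangle+O(D). \tag{22}
$$

The first follows from $\hat d_j\hat a_l=\hat a_l(\hat d_j-\delta_{jl}/N)$ and $\|\hat a_l\|\le1$. For the second, the same commutation rule and $\hat n/N=x+\sum_l\hat d_l$ give

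$$
\sum_l\langle u_l,\hat d_ju_l\rangle=\frac{\langle\hat n\hat d_j\rangle-\langle\hat\rho_j\rangle}{N}=x\langle\hat d_j\rangle+O(D).
$$

By Eq. (21) and $\|\hat d_j\|\le1$, the left side is $x\langle\chi,\hat d_j\chi\rangle+O(\|w\|^2)$. Hence $\langle\chi,\hat d_j\chi\rangle=\langle\hat d_j\rangle+O(D)$. The remaining term $\langle\hat d_j\chi,w_j\rangle$ is $O(D)$.

The fluctuating part of the memory term is

$$
\eta=K*u-k\chi=\int_0^tK(s)\Big[w(t-s)-\psi(t-s)\int_0^s\dot\chi(t-s')\,ds'\Big]ds. \tag{23}
$$

Subtracting Eq. (8), multiplied by $\chi$, from Eq. (7) gives

$$
\psi\dot\chi+\dot w=-ih_\psi w-ig\,\hat du-\varepsilon^2\eta. \tag{24}
$$

We apply $\psi^\dagger$ and use $\psi^\dagger\dot w=-\dot\psi^\dagger w$. The terms containing $h_\psi$ cancel, leaving

$$
x\dot\chi=-ig\,\psi^\dagger\hat du-\varepsilon^2(\psi^\dagger\eta+k^\dagger w). \tag{25}
$$

Equation (23) implies $\|\eta\|\le C(\|w\|^*+\|\dot\chi\|^*)$. Inserting this into Eq. (25) and absorbing the term $C\varepsilon^2\|\dot\chi\|^*$, we obtain

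$$
\|\dot\chi\|+\|\eta\|\le C\sqrt{D^*}. \tag{26}
$$

Over a lifetime, $\chi$ may change completely. The proof needs only its change over the memory time of the continuum.

### B. Depletion and Number Fluctuations

Consider the many-body analog of Eq. (6),

$$
G=\langle w,Lw\rangle+\frac g2\sum_j\langle\hat d_j^2\rangle. \tag{27}
$$

It combines Pickl's counting of noncondensed atoms [17] with the completed square used for static mean-field Bose gases [18]. By the positivity of $L$ on $\psi^\perp$, $G+1/N$ is comparable to $D$. At $t=0$, expanding the square and using $\mu(1)=E(\phi_1)+\frac g2\sum_j\phi_{1,j}^4$ gives $G(0)=\mathcal E/N$. In particular, $\mathcal E\ge0$.

We differentiate the first term of Eq. (27) using Eq. (24). Because $Lh_\psi$ is Hermitian,

$$
\frac{d}{dt}\langle w,Lw\rangle=2g\,\mathrm{Im}\langle Lw,\hat du\rangle+\langle w,\dot Lw\rangle-2\,\mathrm{Re}\langle w,(L\psi)\dot\chi\rangle-2\varepsilon^2\mathrm{Re}\langle Lw,\eta\rangle. \tag{28}
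$$

By Eqs. (20) and (26), every term on the right except the first is $O(\varepsilon^2D^*)$.

For the second term of Eq. (27), set $z=L\psi-i\varepsilon^2k=O(\varepsilon^2)$. Then

$$
\partial_t|\psi_j|^2=2\,\mathrm{Im}(\bar\psi_jz_j),\qquad Lu-i\varepsilon^2K*u=Lw+z\chi-i\varepsilon^2\eta.
$$

We apply Eq. (9) with $Q=\hat d_j^2/2$, for which $Q^+=\hat d_j+\frac1{2N}$. Including the explicit time dependence of $\hat d_j$, we find

$$
\begin{aligned}
\frac12\frac{d}{dt}\sum_j\langle\hat d_j^2\rangle={}&2\,\mathrm{Im}\langle\hat du,Lw\rangle+\frac1N\mathrm{Im}\langle u,Lw\rangle-2\varepsilon^2\mathrm{Re}\big\langle(\hat d+\tfrac1{2N})u,\eta\big\rangle\\
&+2\sum_j\mathrm{Im}\Big\{z_j\Big[\big\langle(\hat d_j+\tfrac1{2N})u_j,\chi\big\rangle-\bar\psi_j\langle\hat d_j\rangle\Big]\Big\}.
\end{aligned} \tag{29}
$$

The second term equals $N^{-1}\mathrm{Im}\langle(L\psi)\chi,w\rangle=O(\varepsilon^2/N)$. The third is $O(\varepsilon^2D^*)$. The square bracket in the last term is $O(D)$ by Eq. (22).

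When Eq. (28) is added to $g$ times Eq. (29), the leading terms cancel exactly. Estimating them separately would give growth on the fast trap time scale. After the cancellation we have $|\dot G|\le C\varepsilon^2D^*$, and Grönwall's inequality gives

$$
D(t)\le C\Lambda,\qquad \Lambda=\frac{1+\mathcal E}{N},\qquad 0\le t\le T/\varepsilon^2. \tag{30}
$$

Since $\hat n-Nx=N\sum_j\hat d_j$, this proves Eq. (13).

### C. The Mean Atom Number

Equation (30) alone controls the mean only to $O(\sqrt N)$ atoms. To improve on it, introduce the first moments

$$
\nu=\frac{\langle\hat n\rangle}{N}-x,\qquad p_j=\langle\chi,w_j\rangle,\qquad q=\langle\chi,\dot\chi\rangle,
$$

and the nondecreasing function

$$
Y(t)=\Lambda+|\nu|^*(t)+\varepsilon^2|p|^*(t).
$$

Note that $\psi^\dagger p=0$. Our goal is $Y\le C\Lambda$.

*Closed equations for the first moments.* By Eqs. (26) and (30), $w$, $\dot\chi$, and $\eta$ are all $O(\sqrt\Lambda)$. Equation (21) gives

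$$
\|\chi\|^2=1+O(Y),\qquad \langle\hat d_j\rangle=2\,\mathrm{Re}(\bar\psi_jp_j)+O(Y). \tag{31}
$$

Next we pair Eq. (23) with $\chi(t)$. Since $\|\chi(t)-\chi(t-s)\|\le Cs\sqrt\Lambda$, the moment condition (3) yields

$$
\langle\chi,\eta\rangle=\int_0^tK(s)\Big[p(t-s)-\psi(t-s)\int_0^sq(t-s')\,ds'\Big]ds+O(\Lambda). \tag{32}
$$

Pairing Eq. (25) with $\chi$, and using Eqs. (22), (31), and (32), shows that $|q|^*\le C(|p|^*+Y+\varepsilon^2|q|^*)$. For small $\varepsilon_0$, both $\varepsilon^2|q|^*$ and $\varepsilon^2\langle\chi,\eta\rangle$ are therefore $O(Y)$. Equations (25) and (24) now give

$$
q=-\frac{2ig}{x}\sum_j|\psi_j|^2\,\mathrm{Re}(\bar\psi_jp_j)+O(Y), \tag{33}
$$

$$
\dot p_j=-\psi_jq-i(h_\psi p)_j-2ig\,\psi_j\,\mathrm{Re}(\bar\psi_jp_j)+O(Y). \tag{34}
$$

Let $B(x)$ be a smooth real matrix whose columns form an orthonormal basis of $\phi_x^\perp$. Define the real vector $v=(v_1,v_2)$ by $v_1+iv_2=B^Te^{i\theta}p$, and put $P=B(v_1+iv_2)$. By Eq. (20) and $\psi^\dagger p=0$, we have $e^{i\theta}p=P+O(\varepsilon^2|p|)$. In particular, $|v|$ is comparable to $|p|$.

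Projecting Eq. (34) with $B^Te^{i\theta}$ removes $q$ up to $O(Y)$. Using Eq. (20) again, we obtain the Bogoliubov equations with a source,

$$
\dot v=\mathcal Av+O(Y),\qquad
\mathcal A=\begin{pmatrix}0&A_-\\-A_+&0\end{pmatrix},\qquad A_\pm=B^TL_\pm B. \tag{35}
$$

The matrices $A_\pm$ are uniformly positive, with time derivatives $O(\varepsilon^2)$. Thus $\mathcal A^{-1}$ is bounded. Moreover, $\mathcal A$ conserves the form $v_1^TA_+v_1+v_2^TA_-v_2$, so the square root of this form grows at rate at most $CY$. It follows that

$$
|p|^*(t)\le C|p(0)|+C\int_0^tY(t')\,dt'. \tag{36}
$$

For $M=1$ we have $p=0$, and these steps are unnecessary.

*The flux.* Equations (7) and (8) give $\dot\nu=-2\varepsilon^2\mathrm{Re}[\langle u,K*u\rangle-\psi^\dagger k]$. Here

$$
\langle u,K*u\rangle=\|\chi\|^2\psi^\dagger k+p^\dagger k+\psi^\dagger\langle\chi,\eta\rangle+O(\Lambda).
$$

Write $\phi(t)=\phi_{x(t)}$ and $\mathcal K(t,s)=e^{i[\theta(t)-\theta(t-s)]}K(s)$. Equation (33) has the form $q=\ell(x)\cdot v+O(Y)$ with $\ell$ smooth. Substituting Eqs. (31) and (32), we find

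$$
\begin{aligned}
\dot\nu=-2\varepsilon^2\,\mathrm{Re}\int_0^t\Big[&P(t)^\dagger\mathcal K\phi(t-s)+\phi(t)^T\mathcal KP(t-s)\\
&-\phi(t)^T\mathcal K\phi(t-s)\int_0^s(\ell\cdot v)(t-s')\,ds'\Big]ds+O(\varepsilon^2Y).
\end{aligned} \tag{37}
$$

Each term in the integrand has the form $m(t,s,s')\cdot v(t-s')$, where $s'=0$, $s'=s$, or $s'$ is integrated over $[0,s]$. Equation (20) gives $\dot\theta(t)-\dot\theta(t-s)=O(\varepsilon^2(1+s))$. The coefficients therefore obey

$$
|m|\le C\|K(s)\|,\qquad |\partial_tm|\le C\varepsilon^2(1+s)\|K(s)\|.
$$

At fixed $s$ and $s'$, we substitute $v=\mathcal A^{-1}\dot v+O(Y)$ and integrate by parts in $t$:

$$
\left|\int_s^{t_1}m\cdot v(t-s')\,dt\right|\le C\|K(s)\|\left[|p|^*(t_1)+(1+s)\int_0^{t_1}Y\,dt\right].
$$

The remaining integrals over $s'$ and $s$ converge by Eq. (3). Since $\nu(0)=0$, we conclude that $|\nu|^*(t)\le C\varepsilon^2\big(|p|^*(t)+\int_0^tY\big)$. Combining this with Eq. (36) gives

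$$
Y(t)\le C\left(\Lambda+\varepsilon^2|p(0)|\right)+C\varepsilon^2\int_0^tY(t')\,dt'. \tag{38}
$$

*Initial conditions.* For the product state, $p(0)=0$. For an eigenstate of $\hat H_S$, note that $p(0)$ does not depend on $\varepsilon$, and that the derivation of Eq. (35) also holds at $\varepsilon=0$. In that case $\psi=e^{-i\mu t}\phi_1$, and the one-body density matrix $\varrho_{jl}=\langle u_l,u_j\rangle$ is constant. Hence $e^{i\theta}p=(1-\phi_1\phi_1^T)\varrho\phi_1$ is constant, $\nu=0$, and $Y=\Lambda$. Equation (35) reduces to $\mathcal Av=O(\Lambda)$, so $|p(0)|\le C\Lambda$.

Grönwall's inequality in Eq. (38) now gives $Y\le C\Lambda$ for $t\le T/\varepsilon^2$. This is Eq. (12), and Theorem 2 is proved. ∎

## VI. RENORMALIZED MEAN-FIELD THEORY

We first bound the size of a fitted renormalization in a general trap. We then derive the single-level correction and compare it with a shift of $g$.

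### A. Size of the Renormalization

Suppose the escape curve is sensitive to interactions, in the sense that $\partial_gX(\tau_1;g)\ne0$ for some $\tau_1\le T$. Let $g_{\rm eff}$ lie in a compact interval around $g$ on which this derivative does not vanish. Assume that the mean-field curve computed with $g_{\rm eff}$, starting from its own ground state, matches $\langle\hat n\rangle$ at $\tau_1$ to within $\Delta$ atoms. Equations (11) and (14) and the mean value theorem then give

$$
|g_{\rm eff}-g|\le C\left(\frac{1+\mathcal E+\Delta}{N}+\varepsilon^2\right). \tag{39}
$$

In the present model, a renormalization of fixed relative size therefore cannot persist at large $N$ and weak tunneling. By Eq. (12), no renormalization can improve the bare prediction by more than $C(1+\mathcal E)$ atoms.

### B. The Order-One Correction

We now prove Theorem 3. The argument combines the weak-coupling limit [19] with van Kampen's system-size expansion [20], keeping the errors uniform in $N$.

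Let $M=1$ and $\hat x=\hat n/N$. Equation (1) implies $\|d\hat x/dt\|\le2\varepsilon\|f_1\|$. Fix $t$ and set $\hat\Omega=h+g\hat x(t)$. By Eq. (7), the $t'$-derivative of $e^{i\hat\Omega t'}u(t')$ is $O(\varepsilon|t-t'|+\varepsilon^2)$. Hence

$$
K*u=\tilde K(\hat\Omega)u+O(\varepsilon+\kappa(t)).
$$

For any Lipschitz function $Q$, Eq. (9) becomes

$$
\frac{d}{d\tau}\langle Q(\hat x)\rangle=-\Big\langle\hat x\,\Gamma\big(\hat x-\tfrac1N\big)\,N\big[Q(\hat x)-Q(\hat x-\tfrac1N)\big]\Big\rangle+O(\varepsilon+\kappa(t)). \tag{40}
$$

The error is proportional to the Lipschitz constant of $Q$. Its integral over $0\le\tau\le T$ is $O(\varepsilon)=o(1/N)$.

We apply Eq. (40) to powers of $\hat\delta=\hat x-X(\tau)$, including their explicit time dependence. Theorems 1 and 2 give $\langle\hat\delta^2\rangle=O(1/N)$. For the fourth power,

$$
\frac{d}{d\tau}\langle\hat\delta^4\rangle=-4\big\langle\hat\delta^3[R(\hat x)-R(X)]\big\rangle+O\Big(\frac{\langle\hat\delta^2\rangle}{N}+\frac1{N^2}+\varepsilon+\kappa\Big).
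$$

Thus $\langle\hat\delta^4\rangle=O(N^{-2}+\varepsilon)=o(1/N)$. Since $R''$ is uniformly continuous, Taylor remainders beyond second order have expectation $o(1/N)$.

Next we use $\hat x\Gamma(\hat x-1/N)=R(\hat x)-\hat x\Gamma'(\hat x)/N+O(N^{-2})$ in the equations for the first two powers. They show that $N\langle\hat\delta^2\rangle$ and $N\langle\hat\delta\rangle$ converge uniformly to the solutions of

$$
\frac{d\sigma^2}{d\tau}=-2R'\sigma^2+R,\qquad \frac{dy}{d\tau}=-R'y-\frac12R''\sigma^2+X\Gamma'. \tag{41}
$$

The initial values are zero, and all coefficients are evaluated at $X(\tau)$. Also $N(x-X)=O(N\varepsilon^2)\to0$. The integrating factors $R^{-2}$ and $R^{-1}$, with one integration by parts in the $R''$ term, give Eqs. (15) and (16).

It remains to compare $y$ with a change of interaction. The sensitivity $S=g\,\partial_gX$ satisfies

$$
\frac{dS}{d\tau}=-R'S-X^2\Gamma',\qquad S(0)=0. \tag{42}
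$$

Suppose a sequence $g_{\rm eff}\to g$ reproduced the many-body curve to $o(1)$ atoms. By Theorem 1, we would have $N[X(\tau;g_{\rm eff})-X(\tau;g)]\to y(\tau)$. Because $\Gamma'(1)\ne0$, $S$ is nonzero for small $\tau>0$. Hence $N(g_{\rm eff}-g)/g$ would converge to a constant $\lambda$, with $y=\lambda S$.

The initial slopes in Eqs. (41) and (42) force $\lambda=-1$, which is the familiar replacement $NU\to(N-1)U$. However, both $\sigma^2$ and $1-X$ equal $\Gamma(1)\tau+o(\tau)$, and $R''=2\Gamma'+X\Gamma''$. Adding the equations for $y$ and $S$ gives

$$
y+S=-\frac14\Gamma(1)\Gamma''(1)\,\tau^2+o(\tau^2). \tag{43}
$$

This is nonzero for small $\tau>0$, contradicting $y=-S$. Theorem 3 is proved. ∎

The obstruction is the term $R''\sigma^2$ in Eq. (41). It describes shot noise acting through the curvature of the escape rate, and its time dependence differs from that of a shift in $g$.

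## VII. CONCLUSIONS

We derived the non-exponential escape of a repulsive condensate from a closed many-body Hamiltonian. At the mean-field level, the condensate follows its instantaneous ground state and obeys the parameter-free rate equation (10), with error $O(\varepsilon^2)$. The exact mean atom number stays within a bounded number of atoms of the bare mean-field curve, uniformly in $N$ and in the lifetime. The depletion inside the trap also stays bounded. None of this requires coherence among the escaped atoms, so fragmentation of the whole gas need not be visible in the escape curve.

For a single level, we obtained the remaining correction explicitly. Replacing $NU$ by $(N-1)U$ captures its initial slope, but generically no constant renormalization captures its full time dependence.

The results concern a fixed finite trap with $U=g/N$, and we have not evaluated the constants, which depend on the trap and on $T$. The model omits background loss and interactions between escaped atoms. Condition (3) includes escape under gravity, but excludes a point contact to an untilted tight-binding chain, whose kernel decays as $s^{-3/2}$. We therefore do not claim to reproduce the particular simulation or data of Ref. [3]. Extending the bound to an interacting chain, and computing the order-one correction for traps with several modes, remain open.
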